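\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title{On the dominant morphisms between Fulton-MacPherson compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

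\begin{abstract}
Let $X$ be a smooth complex projective variety. We classify the dominant morphisms $X[n]\to X[r]$ between its Fulton-MacPherson compactifications for all $n\geq r\geq 2$, with no assumption on $X$ or on the fibers. For $r\geq 3$ such a morphism forgets $n-r$ points, applies an automorphism of $X$, and moves the resulting configuration by an abelian subvariety of $\Aut^o(X)$. There are exactly three families of exceptions, which occur for $\PP^1$, for elliptic curves and for $\PP^2$. The first one is missing from Massarenti's classification for curves. For $r=2$ one may also exchange direct factors. As applications we compute $\Aut(X[2])$, and we prove that surjective endomorphisms of $X[n]$, $n\geq 2$, are \'etale, except for $\PP^1[2]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
To a smooth projective variety $X$, W. Fulton and R. MacPherson \cite{FM} attached a smooth projective variety $X[n]$ which contains the space of $n$ distinct ordered points of $X$ as the complement of a normal crossing divisor. It comes with a birational morphism $g_n:X[n]\to X^n$, an action of $S_n\times\Aut(X)$, and forgetful morphisms $X[n]\to X[r]$. The fibrations of the closely related moduli spaces of pointed curves have been described in terms of forgetful morphisms in \cite{GKM} and \cite{BM}.

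The same problem for $X[n]$ was taken up by A. Massarenti in \cite{Ma}. His Theorem 1 concerns the dominant morphisms $C[n]\to C[r]$, where $C$ is a curve of genus different from one, and the fibers are assumed connected if $r\geq 3$. He also computed $\Aut^o(X[n])$ for all $X$, and $\Aut(X[n])$ for these curves and for products of curves of genus at least two. He conjectured that $\Aut(X[n])=S_n\times \Aut(X)$ if $X$ is of general type and $n\neq 2$.

In this paper we determine the dominant morphisms $X[n]\to X[r]$ for every smooth complex projective variety $X$ of positive dimension. We describe a morphism by its value on a configuration $x=(x_1,\dots,x_n)$ of distinct points. For $X=\PP^2$ we write $\ell_{ij}\in\check{\PP}^2$ for the line through $x_i$ and $x_j$. The starting point is the following result, proved in Section \ref{secX}.

\begin{theoremn}\label{thA}
Let $f:X[n]\to X$ be a morphism which does not factor through $g_n$. Then either $X\cong\PP^1$ and $f$ is the cross-ratio of four of the points followed by a finite morphism, or $X\cong\PP^2$ and $f$ is some $\ell_{ij}$ followed by a finite morphism.
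\end{theoremn}

Let $A$ be the largest abelian subvariety of $\Aut^o(X)$. It is trivial, for instance, if $X$ is of general type or if its irregularity $q(X)$ is zero. It acts diagonally on $X^r$ and on $X[r]$, so any morphism $X[n]\to X[r]$ can be twisted by a morphism $\tau:X^n\to A$. Our main result is proved in Section \ref{secfib}.

\begin{theoremn}\label{thB}
Let $r\geq 3$ and let $\psi:X[n]\to X[r]$ be a dominant morphism. Then either
\begin{equation}\label{standard}\tag{$*$}
\psi(x)=\tau(x)\cdot(\phi(x_{i_1}),\dots,\phi(x_{i_r}))
\end{equation}
for distinct indices $i_1,\dots,i_r$, some $\phi\in\Aut(X)$ and a morphism $\tau:X^n\to A$, or one of the following holds.
\begin{enumerate}
\item $X\cong\PP^1$, and $\psi(x)=(\phi\mu_x(x_{i_1}),\dots,\phi\mu_x(x_{i_r}))$. Here $\phi\in PGL(2)$, the $r+3$ indices $i_1,\dots,i_r,j,k,l$ are distinct, and $\mu_x\in PGL(2)$ sends $x_j,x_k,x_l$ to $0,1,\infty$.
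\item $X$ is an elliptic curve, $r=3$, and $\psi(x)=\tau(x)\cdot\gamma(x_i,x_j,x_k)$, where $\tau:X^n\to A$ is a morphism and $\gamma\in\Aut(X^3)$ preserves the small diagonal.
\item $X\cong\PP^2$, $r=3$, and $\psi(x)=(\phi(\ell_{jk}),\phi(\ell_{ik}),\phi(\ell_{ij}))$ for an isomorphism $\phi:\check\PP^2\to\PP^2$.
\end{enumerate}
Conversely, each of these formulas, with distinct indices, defines a morphism $X[n]\to X[r]$.
\end{theoremn}

Remark \ref{dominance} says which of these morphisms are dominant. The morphisms in (1) are dominant, have connected fibers, and depend on $r+3$ of the points. So they do not factor through a forgetful morphism $\PP^1[n]\to\PP^1[r]$, and they have to be added to \cite[Theorems 1 and 3.4]{Ma} when $n\geq r+3$. This does not affect the automorphism groups of Fulton-MacPherson spaces computed there.

If $X$ is a curve then $X[2]=X^2$, and Theorem \ref{thA} reduces the case $r=2$ to the elementary description of the morphisms $X^n\to X$. In higher dimension new morphisms appear. The \emph{partial swap} associated to a decomposition $Y=Y_1\times Y_2$, where a factor may be a point, is the involution
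$$((y_1,y_2),(y_1',y_2'))\longmapsto((y_1,y_2'),(y_1',y_2))$$
of $Y^2$. We call an endomorphism $F$ of $X^2$ an \emph{exchange} if:
\begin{itemize}
\item[-] $F$ maps the diagonal $\Delta$ into itself;
\item[-] $F$ is equivariant for an isogeny $\Lambda$ of $A^2$ such that $\Lambda^{-1}(\Delta_A)=\Delta_A$;
\item[-] $F$ induces on $(X/A)^2$ a partial swap followed by the diagonal action of an automorphism of $X/A$.
\end{itemize}
Thus, if $A=0$, an exchange is a partial swap followed by an automorphism of $X$. The results of Section \ref{sectwo} give the following statement.

\begin{theoremn}\label{thC}
Let $\dim(X)\geq 2$. Every exchange lifts to an \'etale endomorphism of $X[2]$. If $\psi:X[n]\to X[2]$ is a dominant morphism, then either
$$\psi(x)=\tau(x)\cdot F(x_i,x_j)$$
for an exchange $F$ and a morphism $\tau:X^n\to A$, or $X\cong\PP^2$ and $\psi(x)=(\phi(\ell_{ij}),\phi(\ell_{ik}))$ for distinct $i,j,k$ and an isomorphism $\phi:\check\PP^2\to\PP^2$.
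\end{theoremn}

Dominant morphisms to products $X[r_1]\times\dots\times X[r_k]$ are described by applying these theorems to each factor. In Section \ref{secaut} we specialize to $n=r$.

\begin{theoremn}\label{thD}
Let $n\geq 2$ and $(X,n)\neq(\PP^1,2)$.
\begin{enumerate}
\item Every surjective endomorphism of $X[n]$ is \'etale. If $A=0$ it is an automorphism.
\item If $\dim(X)\geq 2$ then $\Aut(X[2])$ is the group of the exchanges with $\Lambda$ invertible. If moreover $A=0$ and $X$ is a product of $s$ indecomposable varieties of positive dimension, then
$$\Aut(X[2])\cong(\mathbb{Z}/2\mathbb{Z})^s\rtimes\Aut(X).$$
\item If $n\geq 3$, the inclusion $S_n\times\Aut(X)\subseteq\Aut(X[n])$ is an equality if and only if $A=0$ and $(X,n)\neq(\PP^2,3)$. In particular Massarenti's conjecture holds.
\end{enumerate}
\end{theoremn}

Several of these phenomena have known counterparts. Twists are analogous to the tame maps of open configuration spaces of curves studied by V. Lin \cite{Lin} and Y. Feler \cite{Fe}. Partial swaps appear for products of curves in \cite[Theorem 3]{Ma}, and for their Hilbert squares in \cite{BOR}. Automorphisms of Hilbert schemes of points are studied further in \cite{BSV} and \cite{Sa}, and the condition $A=0$ also occurs in \cite[Theorem B]{Sa}. For $X=\PP^1$ we rely on the classification of pencils on $\Mb_{0,n}$ by A. Bruno and M. Mella \cite{BM}.

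\section{Fulton-MacPherson spaces and their natural morphisms}\label{secFM}
We work over $\mathbb{C}$, and varieties are irreducible. Throughout, $X$ is a smooth projective variety of dimension $d\geq 1$. Projective bundles parametrize lines, and $\equiv$ is numerical equivalence. We will use that a surjective endomorphism of a projective variety is finite, because it acts bijectively on the rational N\'eron-Severi group.

\subsection{The boundary}\label{boundary}
We recall some facts from \cite{FM}. For $S\subseteq\{1,\dots,n\}$ with $|S|\geq 2$, let $\Delta_S\subset X^n$ be the locus where the points labeled by $S$ coincide. The variety $X[n]$ is the closure of the configuration space $\mathcal{C}(X,n)$ in $X^n\times\prod_S Bl_{\Delta}(X^S)$, where $\Delta$ is the small diagonal. Its boundary consists of prime divisors $D_S$ with $g_n(D_S)=\Delta_S$, and the scheme-theoretic preimage of $\Delta_S$ is
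$$E_S=\sum_{S'\supseteq S}D_{S'}.$$
Away from the other diagonals, $g_n$ is the blow-up of $\Delta_{ij}$. If $d=1$, it is an isomorphism outside the union of the $\Delta_{ijk}$.

Let $\Phi_S$ be the fiber of $g_n$ over a general point of $\Delta_S$, and $T$ the tangent space of $X$ at the point where the $x_i$, $i\in S$, coincide. The fiber $\Phi_S$ is irreducible, and for $S'\subseteq S$ it has a morphism $\theta_{S'}:\Phi_S\to\PP(T^{S'}/T)$. The morphism $\theta_S$ is an isomorphism over the locus of tuples of distinct vectors, and on this locus $\theta_{S'}$ is the linear projection. The restriction of $-E_{S'}$ to $\Phi_S$ is $h_{S'}:=\theta_{S'}^*\OO(1)$ if $S'\subseteq S$, and it is trivial otherwise.

The description of $X[r]$ as a closure and the universal property of the blow-up give the following criterion.

\begin{Lemma}\label{lift}
A dominant morphism $(f_1,\dots,f_r):V\to X^r$ from a variety lifts to $X[r]$ if and only if the scheme-theoretic preimage of each $\Delta_S$ is a Cartier divisor, possibly empty.
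\end{Lemma}

We call $f_1,\dots,f_r$ the \emph{components} of the lift.

\subsection{The abelian variety $A$}\label{abelian}
Abelian subvarieties of $\Aut^o(X)$ are central, so there is a largest one $A$, and it is normal in $\Aut(X)$. A complete subvariety of $\Aut^o(X)$ through the identity generates an abelian variety, hence lies in $A$.

By the Nishi-Matsumura theorem (see \cite{Br}) the natural homomorphism $A\to\Alb(X)$ has finite kernel. So Poincar\'e reducibility gives a morphism $\beta:X\to A$ and an integer $m_0\geq 1$ with
\begin{equation}\label{beta}
\beta(t\cdot x)=m_0t+\beta(x)\qquad(t\in A,\ x\in X).
\end{equation}
All stabilizers lie in the finite group $A[m_0]$, and as the action is faithful a general point has trivial stabilizer. The geometric quotient $X/A=\beta^{-1}(0)/A[m_0]$ is a normal projective variety. Recall also that a morphism from a product of projective varieties to an abelian variety is a sum of morphisms defined on the factors.

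\begin{Remark}\label{dominance}
Since $\Aut(X)$ acts on $X[r]$, formula \eqref{standard} always defines a morphism. To decide dominance, let $\gamma$ be a surjective endomorphism of $X^r$ with $\gamma(t\cdot y)=\mu(t)\cdot\gamma(y)$ for some $\mu\in\End(A)$. By looking at the preimage of a general $A$-orbit, one sees that $(y,z)\mapsto\tau(y,z)\cdot\gamma(y)$ is dominant if and only if
$$A\times X^{n-r}\to A,\qquad(t,z)\mapsto\mu(t)+\tau(t\cdot y,z)$$
is surjective. Up to translation this map does not depend on $y$. This covers \eqref{standard}, case (2) of Theorem \ref{thB}, and the first case of Theorem \ref{thC}. The remaining morphisms in these theorems are always dominant.
\end{Remark}

\subsection{The exceptional morphisms}\label{exceptional}
If $X$ is a curve, $X[3]$ is the blow-up of the small diagonal of $X^3$. So case (2) of Theorem \ref{thB} defines a morphism. We now check cases (1) and (3).

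\begin{Construction}\label{kappa}
We identify $\PP^1[n]$ with the space of stable maps $\Mb_{0,n}(\PP^1,1)$, as in \cite[Section 1]{Ma}. A stable rational curve marked by $\{1,\dots,n\}\sqcup\{p_0,p_1,p_\infty\}$ has a canonical map of degree one to $\PP^1$ sending $p_0,p_1,p_\infty$ to $0,1,\infty$, namely its stabilization with respect to these three points. Forgetting $p_0,p_1,p_\infty$ we get a birational morphism
$$\kappa_n:\Mb_{0,n+3}\to\PP^1[n].$$
Up to $\phi$, the map in Theorem \ref{thB}(1) is the composition
$$\PP^1[n]\longrightarrow\Mb_{0,n}\longrightarrow\Mb_{0,r+3}\xrightarrow{\ \kappa_r\ }\PP^1[r]$$
of three surjective morphisms with connected fibers.
\end{Construction}

The next lemma belongs to the classical theory of the space of triangles, see \cite[p.~189]{FM} and \cite{KaM}. We give a direct proof.

\begin{Lemma}\label{duality}
The morphism $(\ell_{23},\ell_{13},\ell_{12}):\PP^2[3]\to(\check\PP^2)^3$ lifts to an isomorphism $\PP^2[3]\to\check\PP^2[3]$.
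\end{Lemma}
\begin{proof}
The $\ell_{ij}$ are morphisms, because $\PP^2[2]$ is the variety of lines with two marked points. Near a point of $\PP^2[3]$ choose affine coordinates $(s,t)$ in which $x_i=(s_i,t_i)$ and $\ell_{ij}$ has finite slope $m_{ij}$. The locus $\ell_{ij}=\ell_{ik}$ has the single equation $m_{ij}=m_{ik}$, since both lines pass through $x_i$. The locus where the three lines coincide has ideal $I=(m_{12}-m_{13},m_{23}-m_{13})$.

From $t_i-t_j=m_{ij}(s_i-s_j)$ we see that the ideal of $E_{123}$ is $(s_1-s_2,s_2-s_3)$, and that
$$(m_{12}-m_{13})(s_1-s_2)+(m_{23}-m_{13})(s_2-s_3)=0.$$
The ideal of $E_{123}$ is invertible, so locally one of its two generators divides the other. By the relation, the same is true for $I$. Hence Lemma \ref{lift} applies. The dual construction gives the inverse.
\end{proof}

\section{Morphisms from $X[n]$ to $X$}\label{secX}
This section is devoted to Theorem \ref{thA}. A rational map from a smooth variety to a curve of positive genus is a morphism, so in dimension one only $\PP^1$ needs an argument. For a four-element subset $I$ of a set of labels $N$, let $c_I:\Mb_{0,N}\to\Mb_{0,I}\cong\PP^1$ be the cross-ratio. The following result is due to Massarenti \cite[Section 2]{Ma}, and Construction \ref{kappa} gives a short proof.

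\begin{Proposition}\label{pencils}
If $f:\PP^1[n]\to\PP^1$ is not constant, then $f\circ\kappa_n=\phi\circ c_I$ with $\phi$ finite, where either $I=\{i,p_0,p_1,p_\infty\}$ or $I\subseteq\{1,\dots,n\}$. In the first case $f$ is a function of $x_i$.
\end{Proposition}
\begin{proof}
By \cite[Theorem 2]{BM} a dominant morphism $\Mb_{0,N}\to\PP^1$ with connected fibers is some $c_I$, up to an automorphism of $\PP^1$. So Stein factorization gives $f\circ\kappa_n=\phi\circ c_I$. If $I$ is not as stated, it contains two labels $i,j\in\{1,\dots,n\}$ and a label $p_u$. Then $c_I$, and hence $\phi\circ c_I$, is undefined at a general point of $\{x_i=x_j=u\}\subset(\PP^1)^n$. This is impossible, as $g_n$ is an isomorphism over such a point.
\end{proof}

For the rest of the section let $d\geq 2$, let $f:X[n]\to X$ be a morphism which does not factor through $g_n$, and let $L$ be the pull-back of an ample class. Then $L$ is nef and $L^{d+1}\equiv 0$. We write $K=K_X$, and $\xi$ for the class of $\OO(1)$ on $\PP(T_X)$.

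\begin{Lemma}\label{reduction}
After renumbering the points, $f$ factors through $X[2]\times X^{n-2}$.
\end{Lemma}
\begin{proof}
The $E_S$ generate the same group as the exceptional divisors $D_S$, so we can write $L=g_n^*M-\sum_S b_SE_S$. Restricting to $\Phi_{ij}\cong\PP^{d-1}$ we get $b_{ij}\geq 0$.

Suppose that $b_S\neq0$ for some $S$ with $|S|\geq 3$, and take $S$ minimal with these properties. Then
$$L_{|\Phi_S}=b_Sh_S+\sum_{\{i,j\}\subset S}b_{ij}h_{ij}.$$
Choose a one-dimensional subspace $l\subset T$. The strict transform of a general line in $\PP(l^S/l)$ has degree one for $h_S$ and zero for all the $h_{ij}$. Hence $b_S>0$, and $L_{|\Phi_S}$ is big. This is absurd, since $\dim\Phi_S\geq 2d-1>d$.

So only the $b_{ij}$ can be non-zero. Let $\mathcal{G}$ be the set of pairs with $b_{ij}>0$. It is not empty, since $f$ does not factor through $g_n$. If it has one element, say $\{1,2\}$, then $L$ is a pull-back from $X[2]\times X^{n-2}$ and we are done.

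Assume $|\mathcal{G}|\geq 2$, and let $S=\{1,\dots,n\}$. The image $f(\Phi_S)$ has the same dimension as the image of $(\theta_{ij})_{\{i,j\}\in\mathcal{G}}$. Any two of the $\theta_{ij}$ give a surjection onto $\PP(T)^2$. So $2d-2\leq d$, that is $d=2$, and $f(\Phi_S)=X$. Thus $X$ is a rational surface, and $K^2+c_2=12$ by Noether's formula. For $d=2$ any three of the $\theta_{ij}$ give a surjection onto $\PP(T)^3$: this is clear if the three pairs form a forest, and the sides of a plane triangle can have any three distinct directions. Hence $|\mathcal{G}|=2$.

The two pairs define a surjection $D_S\to\PP(T_X)\times_X\PP(T_X)$. On the two factors consider the classes $\zeta,\zeta'$ given by $\xi-K/2$. They satisfy $\zeta^2=\zeta'^2=K^2/4-c_2$. The restriction of $L$ to $D_S$ is the pull-back of a class $\lambda=b\zeta+b'\zeta'+N$, with $b,b'>0$ and $N$ a $\mathbb{Q}$-divisor on $X$, and $\lambda^3\equiv 0$. For every divisor $B$ on $X$ we have $0=\lambda^3\cdot B=6bb'N\cdot B$, so $N\equiv0$. Then
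$$0=\lambda^4=bb'(b^2+b'^2)(K^2-4c_2).$$
This gives $5c_2=12$, a contradiction.
\end{proof}

The following result completes the proof of Theorem \ref{thA}.

\begin{Theorem}\label{descent}
We have $X\cong\PP^2$ and $f=\phi\circ\ell_{ij}$ for a finite morphism $\phi:\check\PP^2\to\PP^2$.
\end{Theorem}
\begin{proof}
First let $n=2$, and let $E=\PP(T_X)$ be the exceptional divisor. After rescaling, $L=g_2^*M-E$ for a $\mathbb{Q}$-divisor $M$ on $X^2$. Then $L_{|E}=\xi+N$, where $N=M_{|\Delta}$.

We claim that $X$ is rationally connected. As $f$ is finite on the fibers of $E\to X$, there is a non-constant morphism $\nu:\PP^1\to X$. Write $\nu^*T_X=\bigoplus\OO(a_i)$ and $e=\deg\nu^*N$. If the composition $\PP(\nu^*T_X)\to E\xrightarrow{f}X$ is surjective, then $X$ is unirational. Otherwise, on $\PP(\nu^*T_X)$ we have
$$0=(\xi+N)^d=\sum_i(e-a_i),$$
while $e\geq a_i$ for all $i$ since $L$ is nef. So the $a_i$ are all equal, and they are at least $2$ because $d\nu\neq 0$. Then $\nu$ is very free, and the claim follows from \cite[Section IV.3]{Ko}.

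In particular $q(X)=0$. So $M$ is the sum of the pull-backs of classes $M_1,M_2$ from the two factors, and $N=M_1+M_2$. The fibers of the two projections $X[2]\to X$ are blow-ups of $X$ at a point, and the nefness of $L$ on them gives $v_i:=M_i^d\geq 1$.

The push-forward of $(-E)^k$ to $X^2$ is zero for $0<k<d$, it is $-[\Delta]$ for $k=d$, and it is $-\Delta_*K$ for $k=d+1$. Therefore $L^{d+1}\equiv 0$ yields
$$M^{d+1}\equiv\Delta_*\Theta,\qquad\Theta:=(d+1)N+K.$$
Intersect with $\gamma_1\times\gamma_2$, where $\gamma_1,\gamma_2$ are cycles on $X$ of codimension $k$ and $d-1-k$. We get
\begin{equation}\label{key}
\Theta\cdot\gamma_1\cdot\gamma_2=\binom{d+1}{k+1}(M_1^{d-k}\cdot\gamma_1)(M_2^{k+1}\cdot\gamma_2).
\end{equation}
For $k=0$ and $k=d-1$ this says $\Theta\equiv(d+1)v_1M_2\equiv(d+1)v_2M_1$. Taking $d$-th powers, we find $v_1=v_2=:v$ and then $M_1\equiv M_2$. Now \eqref{key} with $k=1$, $\gamma_1=M_1$ and $\gamma_2=M_1^{d-2}$ reads
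$$(d+1)v^2=\binom{d+1}{2}v^2.$$
Hence $d=2$, the surface $X$ is rational, and $K\equiv\Theta-6M_1\equiv(3v-6)M_1$. Using $c_2=12-K^2$ we compute
$$0=L^3\cdot E=K^2-c_2+3K\cdot N+3N^2=6(v-1)(3v^2-6v+2).$$
As $v$ is rational, $v=1$ and $K^2=9$. So $X\cong\PP^2$, the class $M_1$ is that of a line, and $L\equiv\ell_{12}^*\OO(1)$. The fibers of $\ell_{12}$ are connected, so $f$ factors through it.

For arbitrary $n$, we apply Lemma \ref{reduction}, and then the case $n=2$ to the slices $X[2]\times\{z\}$. We find that $f$ factors through $\check\PP^2\times(\PP^2)^{n-2}$, with positive degree on the first factor. Since $L^3\equiv0$, the degrees on the other factors vanish.
\end{proof}

\section{Morphisms from Cartesian powers}\label{secprod}
In view of Theorem \ref{thA}, we now study the surjective morphisms $X^n\to X^2$ which induce a morphism $X[n]\to X[2]$.

\subsection{Complete families of morphisms}\label{families}
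Let $h:V\times T\to W$ be a morphism of projective varieties, and put $h_t=h(\cdot,t)$. The numerical class of the pull-back by $h_t$ of an ample divisor does not depend on $t$. Hence neither do $\dim h_t(V)$ and the set of curves contracted by $h_t$. In particular, if one $h_t$ is constant then all are. We refer to these facts as \emph{rigidity}.

Let $V$ be normal, and let $h:V^m\to W$. Fix all the variables but the $i$-th one, and let $p_i^h:V\to V_i^h$ be the morphism with connected fibers in the Stein factorization of the resulting map. By rigidity it does not depend on the fixed values, and
$$h=\widehat h\circ(p_1^h\times\dots\times p_m^h)$$
for a morphism $\widehat h$. If $V=X$ and $q(X)=0$, then line bundles on $X^m$ are exterior products, and so $\widehat h$ is finite.

Case (a) of the next lemma goes back to C. Horst \cite{Ho}. We include a proof.

\begin{Lemma}\label{horst}
Let $T$ be a smooth projective variety, $t_0\in T$, and $h:X\times T\to X$ a morphism. Assume one of the following:
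\begin{itemize}
\item[(a)] $h_{t_0}$ is surjective;
\item[(b)] $h$ is surjective and $h^*T_X\cong pr_X^*T_X$.
\end{itemize}
Then $h(x,t)=\tau(t)\cdot h(x,t_0)$ for a morphism $\tau:T\to A$ with $\tau(t_0)=0$.
\end{Lemma}
\begin{proof}
(a) All the $h_t$ are finite and surjective, of the same degree. Let $T_k\subset\Hom(X,X)$ be the complete variety of the compositions $h_{t_1}\circ\dots\circ h_{t_k}$. By rigidity, evaluation at a point of $X$ contracts no curve in $T_k$, so $\dim T_k\leq d$. For each $t$ the morphism $T_k\to T_{k+1}$, $u\mapsto u\circ h_t$, is injective. So for $k$ large it is surjective for every $t$.

Thus a fixed $w\in T_{k+1}$ factors through all the $h_t$. The fields $h_t^*\mathbb{C}(X)$ lie between $w^*\mathbb{C}(X)$ and $\mathbb{C}(X)$, so there are finitely many of them. If $h_s$ and $h_t$ give the same field, the image of $(h_s,h_t)$ is finite and birational over both factors, so it is the graph of an automorphism. Hence there is $s$ such that $h_t$ is constant on the fibers of $h_s$ for a dense set of $t$, and then for all $t$. As $X\times T$ is normal, $h=h'\circ(h_s\times Id)$ for a morphism $h'$. Each $h'_t$ is finite of degree one, that is an automorphism. The morphism $\tau(t)=h'_t\circ(h'_{t_0})^{-1}$ has complete image, so it takes values in $A$.

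(b) Let $G=\Aut^o(X)$ and $\mathfrak g=H^0(X,T_X)$. Consider the maps
$$\mathfrak g\longrightarrow H^0(X\times T,h^*T_X)\longrightarrow H^0(X,h_t^*T_X).$$
The first is injective because $h$ is surjective. Since $h^*T_X\cong pr_X^*T_X$, the second is an isomorphism between spaces of dimension $\dim\mathfrak g$. So the composition is bijective. It is the differential of the orbit map $G\to\Hom(X,X)$, $\gamma\mapsto\gamma\circ h_t$. Hence every $h_t$ has an open orbit and a finite stabilizer.

As $T$ is connected, it maps to the orbit $G/\Gamma$ of $h_{t_0}$. The preimage in $G$ of the image of $T$ has a component through the identity which is complete and surjects onto that image. This component lies in $A$, so $h_t\in A\circ h_{t_0}$ for all $t$. An element of $A\cap\Gamma$ fixes $A\cdot h_{t_0}(X)=X$ pointwise, hence is trivial. So $A\to G/\Gamma$ is an embedding, and $T\to G/\Gamma$ factors through it.
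\end{proof}

\subsection{The preimage of the diagonal}
We will use a standard consequence of the Hodge index theorem.

\begin{Lemma}\label{rigiddiv}
Let $u:V\to W$ be a surjective morphism of smooth projective varieties, and $D$ an effective divisor whose image has codimension at least two. Then $D$ is the only effective divisor in its numerical class.
\end{Lemma}
\begin{proof}
Let $D'\equiv D$ be another one. After cancelling common components, we may assume that there are none and that $D\neq 0$. Let $e=\dim u(D)$, and let $L$ be the pull-back of a very ample divisor. Cut $V$ by $e$ general members of $|L|$ and by $\dim V-e-2$ general very ample divisors. We get a smooth irreducible surface on which $L^2>0$, $L\cdot D=0$ and $D\neq 0$. So $D^2<0$ on it, whereas $D\cdot D'\geq 0$.
\end{proof}

\begin{Proposition}\label{nodiv}
Let $d\geq 2$, and let $F=(f,f'):X^n\to X^2$ be surjective. Then no prime divisor $D$ of $X^n$ is mapped into $\Delta$.
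\end{Proposition}
\begin{proof}
Assume that there is such a divisor $D$.

\emph{Step 1: $D$ surjects onto each of the $n$ factors.} Otherwise, say, $D=D_1\times X^{n-1}$. For $x\in X$ let $F_x=(f_x,f'_x)$ be the restriction of $F$ to $\{x\}\times X^{n-1}$. The images of the $F_x$ cover $X^2$ and have the same dimension, which is therefore at least $d$. For $x_0\in D_1$ we have $f_{x_0}=f'_{x_0}$. So this morphism is surjective, and by rigidity so are all the $f_x$ and $f'_x$.

The surjective morphism $F\circ(f_{x_0}\times Id)$ sends the divisor $f_{x_0}^*D_1\times X^{n-1}$ into $\Delta$. Lemma \ref{rigiddiv} gives $f_x^*D_1=f_{x_0}^*D_1=(f'_x)^*D_1$ for all $x$. Then $F$ misses $D_1\times(X\setminus D_1)$, a contradiction.

\emph{Step 2: the case $q(X)=0$.} Let $w_i=(p_i^f,p_i^{f'}):X\to X_i^f\times X_i^{f'}$ and $w=w_1\times\dots\times w_n$. Then $F=(\widehat f\times\widehat{f'})\circ w$, and $\widehat f\times\widehat{f'}$ is finite. Since $F$ is surjective, the target of $w$ has dimension $2d$ and
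\begin{equation}\label{wsurj}
\text{each } w_i \text{ is surjective.}
\end{equation}
By generic smoothness of the $w_i$ and Step 1, $w$ is smooth at a general point of $D$. So $\dim F(D)=\dim w(D)\geq 2d-1>d$, a contradiction.

\emph{Step 3: the case $q(X)>0$.} Let $\alpha:X\to\Alb(X)$ be the Albanese morphism. The morphism $u=\alpha f-\alpha f'$ vanishes on $D$ and has image $\alpha(X)-\alpha(X)$. After renumbering, we can write $u(x,z)=u_1(x)-u_2(z)$ on $X\times X^{n-1}$ with $u_1$ non-constant. Then $D$ is not of the form $X\times D'$, so it surjects onto both $X$ and $X^{n-1}$. Hence $u_1$ and $u_2$ have the same image $B$.

Let $X\to B_1$ and $X^{n-1}\to B_2$ be their Stein factorizations, and let $w:X^n\to B_1\times B_2$ be the product. It is smooth over a product $U$ of dense open sets. The image $w(D)$ meets $U$ and has codimension $\dim B$. So $\dim B=1$, and $D$ contains the fibers over $w(D)\cap U$.

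The fibers $\Phi$ over $U$ have codimension two and are numerically equivalent. So the dimensions of their images under $F$, $f$, $f'$ can be computed on a fiber contained in $D$, and
$$2d-2\leq\dim F(\Phi)=\dim f(\Phi)=\dim f'(\Phi)\leq d.$$
Thus $d=2$ and $f(\Phi)=f'(\Phi)=X$. Since $u$ is constant on $\Phi$, the translation by $u(\Phi)$ preserves $\alpha(X)$. The points $u(\Phi)$ are dense in $\alpha(X)-\alpha(X)$, which generates $\Alb(X)$. So $\alpha$ is surjective. Then $B=u_1(X)$ is a translate of an elliptic curve, and $\Alb(X)=u(X^n)=B-B$ has dimension one.

Consequently $\alpha$ has connected fibers, and $B_1,B_2$ are elliptic curves. The morphism $w$ is flat, with smooth irreducible fibers over $U$, so $D$ is the pull-back of the curve $w(D)$. This curve moves in the abelian surface $B_1\times B_2$, contradicting Lemma \ref{rigiddiv}.
\end{proof}

\begin{Definition}
A morphism $F:X^n\to X^2$ is \emph{attached to the pair} $\{i,j\}$ if $F^{-1}(\Delta)=\Delta_{ij}$ as sets, and
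$$F(x)=\Big(\sum_{l\neq i,j}\tau_l(x_l)\Big)\cdot F_0(x_i,x_j)$$
for some morphisms $\tau_l:X\to A$ and $F_0:X^2\to X^2$.
\end{Definition}

\begin{Proposition}\label{pairs}
Let $d\geq 2$, and let $F=(f,f'):X^n\to X^2$ be a surjective morphism such that $F\circ g_n$ lifts to $X[2]$. Then $F$ is attached to a pair $\{i,j\}$. Moreover $F(x)=\tau(x)\cdot F_1(x_i,x_j)$ for a morphism $\tau:X^n\to A$ and an endomorphism $F_1$ of $X^2$ with $F_1(\Delta)=\Delta=F_1^{-1}(\Delta)$ as sets.
\end{Proposition}
\begin{proof}
The set $F^{-1}(\Delta)$ is not empty, and its components have codimension at most $d$. By Lemma \ref{lift} a component meeting $\mathcal{C}(X,n)$ would be a divisor, which Proposition \ref{nodiv} excludes. So every component is some $\Delta_{ij}$. Say that $\Delta_{12}$ is one of them.

Assume $q(X)=0$. Since $f=f'$ on $\Delta_{12}$, we have $p_l^f=p_l^{f'}$ for $l\geq 3$. By \eqref{wsurj}, whose proof used only the surjectivity of $F$, these morphisms are constant. So $F$ depends only on $x_1,x_2$, and both assertions follow.

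Assume $q(X)>0$. The non-constant morphism $u=\alpha f-\alpha f'$ is a sum of functions of one variable, and it vanishes on $\Delta_{12}$. So $u(x)=u_1(x_1)-u_1(x_2)$ with $u_1$ non-constant. This does not vanish on any other $\Delta_{ij}$, hence $F^{-1}(\Delta)=\Delta_{12}$. Identify $\Delta_{12}$ with $X\times T$, where $T=X^{n-2}$, and let $h:X\times T\to X$ be the restriction of $f$. It is surjective because $F$ is.

Let $U\subset X^n$ be the complement of the other diagonals. Over $U$ the ideal of $\Delta$ pulls back to $\OO(-kD_{12})$ on $X[n]$, for some $k\geq 1$. The morphism $u$ is the pull-back by $F$ of a morphism vanishing on $\Delta$, and it vanishes only to first order along $\Delta_{12}$. So $k=1$. Consider the map of conormal bundles $h^*\Omega_X\to pr_X^*\Omega_X$ induced by $F$. As $k=1$, its image at a point of $\Delta_{12}\cap U$ is a base point free system of linear forms on the exceptional $\PP^{d-1}$. So the map is bijective there. The complement of $U$ in $\Delta_{12}$ has codimension at least two, so the determinant has no zeros at all, and
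$$h^*T_X\cong pr_X^*T_X.$$

The action $X\times A\to X$ also pulls $T_X$ back to $pr_X^*T_X$. Hence Lemma \ref{horst}(b) applies to $h(t\cdot x,z)$, with parameter space $T\times A$. It gives
$$h(t\cdot x,z)=(\tau_0(z)+\lambda(t))\cdot h_{z_0}(x)$$
with $\tau_0:T\to A$, $\tau_0(z_0)=0$ and $\lambda\in\End(A)$. In particular $A\cdot h_{z_0}(X)=X$. The morphism $(-\tau_0(z))\cdot F(x_1,x_2,z)$ does not depend on $z$ when $x_1=x_2$. By rigidity it is a morphism $F_0(x_1,x_2)$, so $F$ is attached to $\{1,2\}$.

Finally, take $\beta$ and $m_0$ as in \eqref{beta}, choose an integer $c$ such that $cm_0+\lambda$ is an isogeny, and put $F_1(x_1,x_2)=(c\beta(x_1))\cdot F_0(x_1,x_2)$. On $\Delta\cong X$ this is the map $x\mapsto(c\beta(x))\cdot h_{z_0}(x)$, which is equivariant for $cm_0+\lambda$. So its image is $A$-stable, and equals $A\cdot h_{z_0}(X)=X$.
\end{proof}

\section{On the dominant morphisms to $X[r]$ for $r\geq 3$}\label{secfib}
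To prove Theorem \ref{thB} we first combine the information on the pairs of components. Then we deal with $\PP^2$ and with curves.

\begin{Lemma}\label{glue}
Let $r\geq 3$ and let $F=(f_1,\dots,f_r):X^n\to X^r$ be surjective. If each $(f_a,f_b)$ is attached to a pair $e_{ab}$, then $F$ has the form \eqref{standard}.
\end{Lemma}
\begin{proof}
View the $e_{ab}$ as edges of the complete graph on $\{1,\dots,n\}$. They are distinct since $F$ is surjective. From $\Delta_{e_{ab}}\cap\Delta_{e_{bc}}\subseteq\Delta_{e_{ac}}$ we see that $e_{ab},e_{bc},e_{ac}$ form a triangle. For fixed $a$ the edges $e_{ab}$ therefore meet pairwise. No three of them $e_{ab},e_{ac},e_{ac'}$ form a triangle, since this would give $e_{ac'}=e_{bc}$. So they have a unique common vertex $i_a$, and $e_{ab}=\{i_a,i_b\}$. We may assume $i_a=a$.

Fix $j\in\{1,\dots,n\}$. For distinct $a,b\neq j$ there is a morphism $\tau_j:X\to A$ such that $(-\tau_j(x_j))\cdot f_a(x)$ and $(-\tau_j(x_j))\cdot f_b(x)$ do not depend on $x_j$. As stabilizers are finite, either of these two conditions determines $\tau_j$ up to a constant. Since $r\geq 3$, one $\tau_j$ works for all $a\neq j$.

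With $\tau(x)=\sum_j\tau_j(x_j)$ we get $f_a(x)=\tau(x)\cdot\phi_a(x_a)$ for endomorphisms $\phi_a$ of $X$. For $a\neq b$ we have $\phi_a(y)=\phi_b(y')$ if and only if $y=y'$. So the $\phi_a$ all equal one injective endomorphism, which is an automorphism.
\end{proof}

\subsection{The projective plane}
\begin{Proposition}\label{plane}
Let $r\geq 2$, and let $\psi:\PP^2[n]\to\PP^2[r]$ be a dominant morphism with a component that does not factor through $g_n$. Then the components are $\phi\circ\ell_{e_1},\dots,\phi\circ\ell_{e_r}$ for a single isomorphism $\phi$. Either $r=2$ and the pairs $e_1,e_2$ share exactly one index, or $r=3$ and $e_1,e_2,e_3$ form a triangle.
\end{Proposition}
\begin{proof}
A surjective morphism $(\PP^2)^n\to\PP^2$ factors through a projection. So by Theorem \ref{descent} each component is $\phi_a\circ m_a$, where $\phi_a$ is finite and $m_a$ is some $x_i$ or some $\ell_{ij}$. Let $m_a=\ell_{12}$, say, and let $b\neq a$. The locus $\Gamma=(\phi_a\times\phi_b)^{-1}(\Delta)$ is non-empty of pure codimension two. By Lemma \ref{lift} its preimage under $(m_a,m_b)$ is a divisor.

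Dominance excludes $m_b\in\{x_1,x_2,\ell_{12}\}$. If $m_b$ involves neither $x_1$ nor $x_2$, then $(m_a,m_b)$ is smooth and surjective on $\mathcal{C}(\PP^2,n)$. The preimage of $\Gamma$ then has a component of codimension two, which is impossible. So, after renumbering, $m_b=\ell_{13}$. The group $PGL(3)$ is transitive on pairs of distinct lines, so $(\ell_{12},\ell_{13})$ is smooth and surjective over the complement of the diagonal. Hence $\Gamma$ is the diagonal, that is $\phi_a=\phi_b$ is injective.

Thus all components have the form $\phi\circ\ell_{e_a}$, and the edges $e_a$ are distinct and meet pairwise. Three edges with a common vertex would give three concurrent lines, against dominance. The statement follows.
\end{proof}

\subsection{Curves of positive genus}
\begin{Proposition}\label{curves}
Theorem \ref{thB} holds if $X$ is a curve of positive genus.
\end{Proposition}
\begin{proof}
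The components $f_a$ are defined on $X^n$. By Lemma \ref{lift}, any component of codimension two of $Z_{abc}=\{f_a=f_b=f_c\}\subset X^n$ lies in the locus over which $g_n$ is not an isomorphism. So it is some $\Delta_{ijk}$.

Let the genus be at least two, so that $A=0$. By Lemma \ref{horst}(a) and the Hurwitz formula, $f_a(x)=\phi_a(x_{i_a})$ with $\phi_a\in\Aut(X)$. The $i_a$ are distinct by dominance. Then $Z_{abc}$ has codimension two, so it contains the small diagonal, and $\phi_a=\phi_b=\phi_c$.

Let $X$ be an elliptic curve, so that $A=X$. The surjective morphism $u=(f_a-f_b,f_c-f_b)$ is a homomorphism followed by a translation. So the components of $Z_{abc}=u^{-1}(0)$ are disjoint and of codimension two. All the $\Delta_{ijk}$ meet, hence $Z_{abc}$ is a single $\Delta_{ijk}$. Therefore
$$u(x)=\gamma_0(x_i-x_k,x_j-x_k)$$
for a group automorphism $\gamma_0$ of $X^2$. For $r=3$ this is case (2) of Theorem \ref{thB}.

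Let $r\geq4$, and let $c'$ be a fourth index. By dominance $Z_{abc}\neq Z_{abc'}$. So the non-zero homomorphism $f_a-f_b$ depends only on the variables common to two different triples. It vanishes on the small diagonal, so $f_a-f_b=\epsilon(x_i-x_j)$ for some $i,j$ and some $\epsilon\in\End(X)$. Its kernel is connected, by the formula for $u$, so $\epsilon$ is an automorphism. Thus $(f_a,f_b)$ is attached to $\{i,j\}$, and Lemma \ref{glue} applies.
\end{proof}

\subsection{The projective line}
\begin{Lemma}\label{threecr}
Let $c=(c_{I_1},c_{I_2},c_{I_3}):\Mb_{0,N}\to(\PP^1)^3$ be dominant. Assume that a prime divisor $D$ is mapped onto a curve which dominates the three factors. Then $J=I_1\cap I_2\cap I_3$ has three elements. If the three cross-ratios are normalized by sending $J$ to $0,1,\infty$ in the same order, then $c(D)$ is the small diagonal.
\end{Lemma}
\begin{proof}
The sets $I_a$ are distinct. We claim that the non-empty fibers of $c$ in the interior $M_{0,N}$ have codimension three. Suppose first that some label $i_1$ belongs to only one of the sets, say $I_1$. Choose $i_2\in I_2\setminus I_3$ and $i_3\in I_3$. The Jacobian of $c$ with respect to $x_{i_1},x_{i_2},x_{i_3}$ is triangular and invertible, and the claim follows.

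Otherwise the union of the $I_a$ has at most six elements, and by dominance exactly six. We may then take $I_1=\{1,2,3,4\}$, $I_2=\{1,2,5,6\}$ and $I_3=\{3,4,5,6\}$. The value of $c_{I_1}$ determines $x_1,\dots,x_4$ up to $PGL(2)$. The other two values impose $x_6=\mu(x_5)=\mu'(x_5)$, where $\mu,\mu'\in PGL(2)$ have fixed sets $\{x_1,x_2\}$ and $\{x_3,x_4\}$. As $\mu\neq\mu'$ there are at most two solutions. So $c$ is quasi-finite on $M_{0,6}$, and the claim holds again.

Hence $D$ is a boundary divisor $\Mb_{0,S\cup\{*\}}\times\Mb_{0,S^c\cup\{*\}}$. If $|I\cap S|=2$ then $c_I$ is constant on $D$. If $|I\cap S|\geq 3$ it restricts to $c_{I'}$ on the first factor, where $I'$ is obtained from $I$ by replacing the label outside $S$, if any, with $*$. The case $|I\cap S|\leq 1$ is symmetric. Two such restrictions are algebraically dependent only if they live on the same factor and have the same $I'$. As the $I_a$ are distinct, $I_1'=I_2'=I_3'=J\cup\{*\}$, and the three normalized cross-ratios agree on $D$.
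\end{proof}

\begin{Proposition}\label{line}
Theorem \ref{thB} holds for $X=\PP^1$.
\end{Proposition}
\begin{proof}
The components of $\psi\circ\kappa_n$ are of the form $\phi_a\circ c_{I_a}$, as in Proposition \ref{pencils}. Fix $a\geq 3$, and let $\Gamma\subset(\PP^1)^3$ be the preimage of the small diagonal under the finite flat morphism $\phi_1\times\phi_2\times\phi_a$. Each component of $\Gamma$ is a curve dominating the three factors. By Lemma \ref{lift} it is the image of a prime divisor under the surjective morphism $(c_{I_1},c_{I_2},c_{I_a})$.

By Lemma \ref{threecr} the set $J=I_1\cap I_2$ has three elements and lies in $I_a$. If we normalize all the cross-ratios using $J$, then $\Gamma$ is the small diagonal. This means that $\phi_1=\phi_2=\phi_a$ is injective. If $J=\{p_0,p_1,p_\infty\}$, then $\psi$ has the form \eqref{standard}. Otherwise Proposition \ref{pencils} forces all the $I_a$ to lie in $\{1,\dots,n\}$, and we are in case (1).
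\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
For curves we use Propositions \ref{curves} and \ref{line}. Let $d\geq 2$. If some component of $\psi$ does not factor through $g_n$, then Theorem \ref{descent} and Proposition \ref{plane} give case (3). Otherwise Proposition \ref{pairs} applies to each pair of components, and Lemma \ref{glue} gives \eqref{standard}. The converse was checked in Section \ref{secFM}.
\end{proof}

\section{On the dominant morphisms to $X[2]$}\label{sectwo}
By Proposition \ref{pairs}, it remains to understand the endomorphisms $F$ of $X^2$ with $F(\Delta)=\Delta=F^{-1}(\Delta)$. Put $Y=X/A$. We will split $Y$ by counting the variables on which a morphism depends. The idea of encoding a direct product by an operation comes from universal algebra, see \cite{Pl}.

We call $h:X^m\to X$ \emph{admissible} if $h_\Delta(x):=h(x,\dots,x)$ is surjective. If $h:X^m\to X$ and $k:X^e\to X$ are admissible, then so is the morphism in $me$ variables
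$$(h*k)(x_{ij})=h\big(k(x_{11},\dots,x_{1e}),\dots,k(x_{m1},\dots,x_{me})\big).$$

\begin{Lemma}\label{arity}
An admissible morphism $h:X^m\to X$ is equivariant for a homomorphism $A^m\to A$. The induced morphism $\overline h:Y^m\to Y$ depends on at most $d$ variables.
\end{Lemma}
\begin{proof}
By Lemma \ref{horst}(a) we have $h(t_1\cdot x,\dots,t_m\cdot x)=\lambda(t)\cdot h_\Delta(x)$ for a homomorphism $\lambda:A^m\to A$. By rigidity $(-\lambda(t))\cdot h(t_1\cdot x_1,\dots,t_m\cdot x_m)$ does not depend on $t$. This is the equivariance.

At a general point of the small diagonal, the sum of the partial differentials $d_ih$ is invertible. So the polynomial $P(s)=\det(\sum s_i\,d_ih)$, of degree $d$, is not identically zero on $\{0,1\}^m$. Reduce it modulo the relations $s_i^2=s_i$, and take a monomial $\prod_{i\in W}s_i$ of least degree in the result. Then $|W|\leq d$, and $\sum_{i\in W}d_ih$ is invertible.

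Set $x_i=x$ for $i\in W$, and regard the other variables as parameters. We get a family of endomorphisms of $X$, one of which is surjective. By Lemma \ref{horst}(a), $\overline h$ does not depend on the parameters when the variables in $W$ coincide. By rigidity it does not depend on them at all.
\end{proof}

Assume $\dim Y>0$. By Lemma \ref{arity} we can fix an admissible $k:X^e\to X$ such that $\overline k$ depends on all its variables, with $e$ as large as possible. No $\overline h$ with $h$ admissible depends on more than $e$ variables, since the superfluous variables can be set equal to one of the others. Let $p_i^h:Y\to Y_i^h$ be the morphisms associated to $\overline h$ in Section \ref{families}, and let $J_i^h\subseteq\{1,\dots,e\}$ be the set of variables on which $p_i^h\circ\overline k$ depends.

\begin{Lemma}\label{split}
Let $h:X^m\to X$ and $h':X^{m'}\to X$ be admissible.
\begin{enumerate}
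\item The set $\{1,\dots,e\}$ is the disjoint union of $J_1^h,\dots,J_m^h$.
\item The morphism $p^h=(p_1^h,\dots,p_m^h):Y\to\prod_iY_i^h$ is finite and surjective.
\item If $J_i^h=J_l^{h'}$ then $p_i^h=p_l^{h'}$, up to an isomorphism of the targets.
\end{enumerate}
\end{Lemma}
\begin{proof}
The morphism $\overline{h*k}$ depends on $y_{ij}$ if and only if $j\in J_i^h$. Hence $\sum_i|J_i^h|\leq e$. Setting $y_{ij}=y_j$ for all $i$ we obtain $\overline h_\Delta\circ\overline k$, which depends on every $y_j$ because $\overline h_\Delta$ is finite. So the $J_i^h$ cover $\{1,\dots,e\}$, and (1) follows.

The morphisms $p_i^h\circ\overline k$ are surjective and depend on disjoint sets of variables. So $p^h\circ\overline k$ is surjective. Moreover $\overline h_\Delta$ factors through $p^h$, which is therefore finite. This proves (2).

By (2) the connected fibers of $p_i^h$ all have the same dimension. The general one is irreducible since $Y$ is normal. Let $J=J_i^h$. For $y\in Y^J$, the variety $\overline k(\{y\}\times Y^{J^c})$ lies in a fiber of $p_i^h$ and surjects onto $\prod_{j\neq i}Y_j^h$. So for general $y$ it is a general fiber of $p_i^h$. Thus, in (3), each of the two morphisms contracts a fiber of the other. By the rigidity lemma \cite[Lemma 1.6]{KM} it contracts all of them.
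\end{proof}

\begin{Proposition}\label{exchange}
An endomorphism $F$ of $X^2$ satisfies $F(\Delta)=\Delta=F^{-1}(\Delta)$ as sets if and only if it is an exchange. In this case it lifts to an \'etale endomorphism of $X[2]$ of degree $\deg\Lambda$.
\end{Proposition}
\begin{proof}
Let $F=(f,f')$ satisfy the condition. Then $f$ and $f'$ are admissible, with the same restriction $\phi$ to $\Delta$. By Lemma \ref{arity}, $F$ is equivariant for an endomorphism $\Lambda$ of $A^2$ and induces an endomorphism $\overline F$ of $Y^2$.

Choose $x$ such that $x$ and $\phi(x)$ have trivial stabilizers. Since $F(t\cdot x,t'\cdot x)\in\Delta$ exactly when $t=t'$, we get $\Lambda^{-1}(\Delta_A)=\Delta_A$. So $\Lambda$ induces an automorphism of $A^2/\Delta_A$. It has finite kernel on $\Delta_A$ because $\phi$ is finite, so it is an isogeny. If $F(x,x')\in A^2\cdot\Delta$, the surjectivity of $\Lambda$ gives a point in the orbit of $(x,x')$ which is mapped to $\Delta$. This point lies in $\Delta$, so
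\begin{equation}\label{bardiag}
\overline F^{-1}(\Delta_Y)=\Delta_Y.
\end{equation}

If $Y$ is a point, $F$ is an exchange. Let $\dim Y>0$, and suppose that some $j$ lies neither in $J_1^f$ nor in $J_1^{f'}$. Varying the $j$-th variable of $\overline k$ we get a subvariety $Z\subseteq Y$ of positive dimension contracted by $p_1^f$ and $p_1^{f'}$. For $y\in Z$ we then have $\overline F(Z\times\{y\})=\overline F(y,y)\in\Delta_Y$, against \eqref{bardiag}. Hence $J_1^f\cup J_1^{f'}=\{1,\dots,e\}$, and likewise $J_2^f\cup J_2^{f'}=\{1,\dots,e\}$.

By Lemma \ref{split} we get $p_1^{f'}=p_2^f$ and $p_2^{f'}=p_1^f$. So $\overline F$ factors through $p^f\times p^f$, and $p^f$ is injective by \eqref{bardiag}. It is also surjective, so it is an isomorphism $Y\cong Y_1\times Y_2$ of normal varieties. Now $\overline f(y,y')$ is a function of $(y_1,y_2')$, and $\overline{f'}(y,y')$ is a function of $(y_1',y_2)$. Restricting to the diagonal, we see that both functions are $\overline\phi$. So $\overline F$ is a partial swap followed by $\overline\phi\times\overline\phi$, and $\overline\phi$ is injective by \eqref{bardiag}. Thus $F$ is an exchange.

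Conversely, let $F$ be an exchange. It is surjective, hence finite, and a count on a general orbit gives $\deg F=\deg\Lambda$. Let $\eta:X^2\to Y^2$ be the quotient. The ramification divisor of $F$ is $A^2$-stable, so its components have the form $\eta^{-1}(P)$ with $P\subset Y^2$ a prime divisor. Let $m_P$ and $e_P$ be the ramification indices of $\eta$ and $F$ along $\eta^{-1}(P)$. From $\eta\circ F=\overline F\circ\eta$ we get
$$m_P=e_P\,m_{\overline F(P)}.$$
The automorphism $\overline F$ permutes the $P$, and $m_P=1$ for all but finitely many $P$. Multiplying over all $P$ gives $\prod e_P=1$. So $F$ is \'etale.

Hence $F^{-1}(\Delta)\to\Delta$ is finite and \'etale. Let $F(x,x')=(u,u)$, where $u$ has trivial stabilizer. Since $\overline F$ satisfies \eqref{bardiag}, we have $x'=t\cdot x$ for some $t\in A$. As $F(x,x)\in\Delta$, we get $\Lambda(0,t)\in\Delta_A$, and so $t=0$. Therefore $F^{-1}(\Delta)=\Delta$ as schemes. Blowing up commutes with \'etale base change, so $F$ lifts as claimed.
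\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
If a component of $\psi$ does not factor through $g_n$, apply Theorem \ref{descent} and Proposition \ref{plane}. All the rest follows from Propositions \ref{pairs} and \ref{exchange}.
\end{proof}

\section{On the endomorphisms and automorphisms of $X[n]$}\label{secaut}
We now take $n=r$ in the classification.

\begin{proof}[Proof of Theorem \ref{thD}]
(1) Let $\psi$ be a surjective endomorphism of $X[n]$. Suppose first that $n=2$. If $d\geq 2$, then by Theorem \ref{thC} $\psi$ comes from a surjective endomorphism $F$ of $X^2$ with $F^{-1}(\Delta)=\Delta$. By Proposition \ref{exchange} $F$ is an exchange, and $\psi$ is \'etale of degree $\deg\Lambda$. If $X$ is an elliptic curve, $X[2]$ is an abelian surface. If $X$ is a curve of genus at least two, the components of $\psi$ are automorphisms applied to distinct variables, as in Proposition \ref{curves}. In both cases the claim is clear.

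Let $n\geq 3$. By Theorem \ref{thB} and Lemma \ref{duality}, after composing with an automorphism we have $\psi(x)=\tau(x)\cdot x$ for a morphism $\tau:X[n]\to A$. If $A=0$ we are done. In general $\tau(t\cdot x)=\tau(x)+\lambda(t)$ for some $\lambda\in\End(A)$. Let $\iota_x:\mathrm{Lie}(A)\to T_xX[n]$ be the differential of the action. Up to the automorphism $\tau(x)$, the differential of $\psi$ at $x$ is $1+\iota_x\circ d\tau$, and
$$\det(1+\iota_x\circ d\tau)=\det(1+d\tau\circ\iota_x)=\det(1+d\lambda).$$
This does not depend on $x$. As $\psi$ is dominant, it is \'etale.

(2) The first assertion follows from the case $n=2$ above. Let $A=0$. To a decomposition $X=X_1\times\dots\times X_m$ we associate the morphism $h:X^m\to X$ which takes its $i$-th coordinate from its $i$-th argument. Then $h_\Delta=Id$, and the $p_i^h$ are the projections.

If $h,h'$ come from two decompositions, then $(h*h')_\Delta=Id$. So $p^{h*h'}$ has a left inverse, and it is surjective by Lemma \ref{split}. It is therefore an isomorphism $X\cong\prod X_{ij}$, and $h*h'$ is the morphism associated to this decomposition. We recover $h$ and $h'$ from $h*h'$ by identifying variables, so the two decompositions have a common refinement.

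Hence every decomposition of $X$ is obtained by grouping the $s$ indecomposable factors. The partial swaps thus form a group $(\mathbb{Z}/2\mathbb{Z})^s$. This group is normalized by $\Aut(X)$, and it meets $\Aut(X)$ trivially because it fixes $\Delta$ pointwise.

(3) If $A=0$ and $(X,n)\neq(\PP^2,3)$, the equality follows from Theorem \ref{thB}. For $(\PP^2,3)$, Lemma \ref{duality} gives an automorphism which does not descend to $X^3$. If $A\neq 0$, the morphism $\tau(x)=\beta(x_1)-\beta(x_2)$ is non-constant and $A$-invariant. So $x\mapsto\tau(x)\cdot x$ is a non-trivial automorphism, with inverse $x\mapsto(-\tau(x))\cdot x$. On $X^n$ it preserves every $\Delta_{ij}$ and fixes the small diagonal pointwise, so it is not in $S_n\times\Aut(X)$. Finally, a variety of general type has finite automorphism group, hence $A=0$.
\end{proof}

\subsection{A question on morphisms between different varieties}
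Our arguments use that source and target are built from the same variety. For $r=2$ this is essential, even in equal dimensions. Indeed, let $B$ be an abelian variety of dimension at least two and $X$ its blow-up at the origin. Then $B[2]\cong B\times X$, so there is a dominant morphism $X[2]\to B[2]$. We leave the case $r\geq 3$ open.

\begin{Question}
Let $X$ and $X'$ be smooth projective varieties of the same dimension $d\geq 2$, and let $r\geq 3$. Does the existence of a dominant morphism $X[n]\to X'[r]$ imply $X\cong X'$?
\end{Question}

\end{document}
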